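\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setenumerate[1]{label={\upshape(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
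\newcommand{\K}{\mathsf{K}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ol}{\overline}
\newcommand{\xr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Grothendieck monoids of localizations]{Grothendieck monoids of extriangulated localizations via weak pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto and Saito proved that, in two main situations, the Grothendieck monoid of a localization $\CC/\NN$ of an extriangulated category is the quotient of the Grothendieck monoid of $\CC$ by the classes of objects of $\NN$. We give a short proof of this theorem. Both situations are reduced to one property of commutative squares, a weak form of stability under pullbacks. The proof also removes their assumption that every morphism is admissible in the percolating case, and answers their question on saturatedness.
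\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\emph{Extriangulated categories} \cite{NP} allow one to treat short exact sequences and distinguished triangles at once, under the name of conflations. In this framework, Nakaoka--Ogawa--Sakai \cite{NOS} constructed the \emph{exact localization} $Q\colon\CC\to\CC/\NN$ by a thick subcategory $\NN$, which inverts a class of morphisms $S$ determined by $\NN$. It exists in two main situations. In the first, $\NN$ is \emph{biresolving}, as for Verdier quotients. In the second, $\NN$ is percolating and satisfies two further conditions, as for Serre quotients; these three requirements are called (EL1)--(EL3) in Definition \ref{def:EL}.

Enomoto--Saito \cite{ES} studied the \emph{Grothendieck monoid} $\M(\CC)$ and determined how it changes under this localization. The purpose of this note is to give a simpler proof of their localization theorem, in the following form.

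\begin{theoremi}[= Theorem \ref{thm:main}, Proposition \ref{prop:serre}]\label{thm:A}
Let $\NN$ be a thick subcategory of a skeletally small extriangulated category $\CC$, with inclusion $\iota$. Assume one of the following.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\NN$ is biresolving.
\item $\NN$ satisfies {\upshape(EL1)--(EL3)}.
\item Condition \ref{cond} holds, and $S$ is \emph{saturated}, meaning that it contains every morphism inverted by $Q$.
\end{enumerate}
Then $\M(Q)$ induces an isomorphism $\M(\CC)/\operatorname{Im}\M(\iota)\cong\M(\CC/\NN)$. Equivalently,
\[
\begin{tikzcd}
\M(\NN) \rar[shift left,"\M(\iota)"] \rar[shift right,"0"'] & \M(\CC) \rar["\M(Q)"] & \M(\CC/\NN)
\end{tikzcd}
\]
is a coequalizer of commutative monoids. When $\NN$ is a Serre subcategory, $\M(\iota)$ is injective.
\end{theoremi}

This contains \cite[Theorem C, Theorem 4.17, Corollary 4.28]{ES}. In case (b), that paper also assumes (EL4): every morphism of $\CC$ is a deflation followed by an inflation. For the resulting right exact sequence of Grothendieck groups, Ogawa--Shah \cite[Corollary 5.14]{OS} found another proof using their theory of weak Waldhausen categories.

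Case (c) is formal, and the substance of Theorem \ref{thm:A} lies in the next result.

\begin{theoremi}[= Theorem \ref{thm:sat}]\label{thm:B}
In cases {\upshape(a)} and {\upshape(b)}, the class $S$ is saturated.
\end{theoremi}

In \cite{ES}, saturatedness is reached through nine statements, from Lemma 4.19 to Corollary 4.27. One first computes the kernel of $Q$, starting from \cite[Lemmas 4.7, 4.24]{NOS}, and then argues separately in the two cases. The second case uses the factorization of morphisms in $S$ from \cite[Lemma 4.37]{NOS}, the fact that $\CC/\NN$ is an exact category, and (EL4). Whether (EL1)--(EL3) suffice is left open before \cite[Proposition 4.26]{ES}.

We need none of these ingredients. Instead we prove one lemma about the ideal quotient $\CC/[\NN]$: \emph{a commutative square with one side in $S$ factors through a square in which the opposite side is also in $S$}. Applying it to the two degenerate squares $0=sv$ and $fh=s\circ\id$ gives Theorem \ref{thm:B}. From \cite{NOS} we take only the existence and the basic description of $\CC/\NN$ (Facts \ref{fact:loc} and \ref{fact:exist}), which \cite{ES} also takes for granted. No result proved in \cite{ES} is used.

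The model for our argument is the folklore cancellation rule for a pullback-stable class of monomorphisms: if $fh$ is in the class and $f$ is monic, then $h$ is in the class, being the pullback of $fh$ along $f$. For admissibly percolating subcategories of exact categories, saturatedness is due to Henrard--van Roosmalen \cite[Proposition 6.20]{HR}. In that setting $S$ is known to be stable under genuine pullbacks, see \cite[Proposition 2.7]{HKR}.

\medskip
\noindent
{\bf Organization.}
Section \ref{sec:2} recalls weak pullbacks, Grothendieck monoids and exact localizations. Section \ref{sec:3} proves Theorem \ref{thm:B}, and Section \ref{sec:4} deduces Theorem \ref{thm:A}.

\medskip
\noindent
{\bf Conventions.}
We fix a skeletally small extriangulated category $\CC=(\CC,\E,\mathfrak{s})$. Subcategories are full, additive and replete. Monoids are commutative and written additively. The quotient $M/L$ by a submonoid $L$ identifies $x$ and $y$ when $x+l=y+l'$ for some $l,l'\in L$. Thus $M\to M/L$ is universal among homomorphisms vanishing on $L$.

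\section{Extriangulated categories and their localizations}\label{sec:2}

\subsection{Preliminaries on extriangulated categories}
The axioms can be found in \cite{NP}. Consider a conflation $A\xr{x}D\xr{y}C\dto$ realizing $\delta\in\E(C,A)$. We call $C$ the \emph{cone} of the inflation $x$, and $A$ the \emph{cocone} of the deflation $y$. Isomorphic inflations have isomorphic cones. For every object $T$, the sequence
\begin{equation}\label{eq:hom}
\CC(T,A)\longrightarrow\CC(T,D)\longrightarrow\CC(T,C)\xr{u\mapsto u^*\delta}\E(T,A)
\end{equation}
and its dual are exact \cite[Corollary 3.12]{NP}. By the axiom (ET4), a composite of two inflations is an inflation whose cone is an extension of the two cones, and dually for deflations.

A commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
P \rar["f'"] \dar["s'"'] & B \dar["s"] \\
X \rar["f"'] & Y
\end{tikzcd}
\end{equation}
is a \emph{weak pullback} if, whenever $fu=sv$, some $w$ satisfies $s'w=u$ and $f'w=v$. The next lemma is standard (cf.\ \cite[Lemma 3.13]{NP}, \cite[Proposition 1.20]{LN}), and we include its proof for completeness.

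\begin{lemma}\label{lem:wpb}
Let $s\colon B\to Y$ and $f\colon X\to Y$ be morphisms in $\CC$.
\begin{enumerate}
\item If $s$ is a deflation, there is a weak pullback \eqref{eq:square} in which $s'$ is a deflation with the same cocone as $s$.
\item If $s$ is an inflation and $f$ is a deflation, there is a weak pullback \eqref{eq:square} in which $s'$ is an inflation with the same cone as $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a morphism of conflations
\[
\begin{tikzcd}
A \rar["x'"] \dar[equal] & D' \rar["y'"] \dar["d"] & C' \rar[dashed,"c^*\delta"] \dar["c"] & {} \\
A \rar["x"'] & D \rar["y"'] & C \rar[dashed,"\delta"'] & {}
\end{tikzcd}
\]
the right square is a weak pullback. Indeed, if $cu=yv$, then $u^*c^*\delta=0$. By \eqref{eq:hom} we can write $u=y'w_0$, and then $v-dw_0=xz$. The morphism $w=w_0+x'z$ satisfies $y'w=u$ and $dw=v$.

For (1), take $y=s$ and $c=f$, and realize $c^*\delta$. For (2), the axiom (ET4)$^{\mathrm{op}}$ provides such a diagram with $y=f$ and $c=s$, in which $d$ is an inflation with the same cone as $s$.
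\end{proof}

The \emph{Grothendieck monoid} $\M(\CC)$ is generated by the isomorphism classes $[X]$ of objects, subject to $[0]=0$ and to $[Y]=[X]+[Z]$ for all conflations $X\to Y\to Z\dto$. An exact functor $F$ induces the homomorphism $\M(F)\colon[X]\mapsto[FX]$. An extension-closed subcategory is extriangulated, its conflations being those of $\CC$ whose three terms lie in it.

\subsection{Localization by a thick subcategory}
A subcategory $\NN$ is \emph{thick} if it is closed under direct summands and contains the third term of a conflation as soon as it contains the other two. Fix such an $\NN$. Let $\LL$ be the class of inflations with cone in $\NN$, and $\RR$ the class of deflations with cocone in $\NN$. Each of them is closed under composition. Let $S$ be the class of finite composites of morphisms in $\LL\cup\RR$.

We write $[\NN]$ for the ideal of morphisms factoring through an object of $\NN$, and put $\ol\CC=\CC/[\NN]$. The images in $\ol\CC$ of a morphism $f$ and of the class $S$ are denoted by $\ol f$ and $\ol S$. We state the hypotheses of \cite{NOS} in the form chosen in \cite[Section 4.1]{ES}.

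\begin{condition}\label{cond}\hfill
\begin{enumerate}[label={\upshape(\roman*)}]
\item $S$ contains every split monomorphism which becomes invertible in $\ol\CC$.
\item If two of $f$, $g$, $gf$ lie in $\ol S$, then so does the third.
\item $\ol S$ admits a calculus of left and of right fractions in $\ol\CC$.
\item The morphisms $\ol{txs}$ with $s,t\in S$ and $x$ an inflation are closed under composition, and likewise for deflations.
\end{enumerate}
\end{condition}

\begin{fact}[{\cite[Lemma 3.2, Theorem 3.5, Lemma 3.32]{NOS}}]\label{fact:loc}
Assume Condition \ref{cond}.
\begin{enumerate}
\item $\ol S$ contains the isomorphisms of $\ol\CC$, and $f\in S$ if and only if $\ol f\in\ol S$.
\item The category of fractions $\CC/\NN:=\ol S^{-1}\ol\CC$ has an extriangulated structure for which the composite $Q\colon\CC\to\ol\CC\xr{\ol Q}\CC/\NN$ is the universal exact functor inverting $S$.
\item Each inflation of $\CC/\NN$ is isomorphic, as an arrow, to $Q(x)$ for an inflation $x$ of $\CC$.
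\end{enumerate}
\end{fact}

As in any category of fractions \cite[Chapter I]{GZ}, the functor $\ol Q$ is the identity on objects, every morphism has the form $\ol Q(h)\ol Q(s)^{-1}$ with $s\in\ol S$, and $\ol Q(v)=0$ if and only if $sv=0$ for some $s\in\ol S$.

\begin{definition}\label{def:EL}
The thick subcategory $\NN$ is \emph{biresolving} if every object of $\CC$ admits a deflation from an object of $\NN$ and an inflation to an object of $\NN$. We also consider the following conditions.
\begin{description}
\item[(EL1)] $\NN$ is \emph{percolating}: every morphism in $[\NN]$ is a deflation onto an object of $\NN$ followed by an inflation.
\item[(EL2)] Every split monomorphism which becomes invertible in $\ol\CC$ has a direct complement in $\NN$.
\item[(EL3)] If $xz=0$ for an inflation $x$, or $zy=0$ for a deflation $y$, then $z\in[\NN]$.
\end{description}
\end{definition}

\begin{fact}[{\cite[Proposition 4.26, Corollary 4.42]{NOS}}]\label{fact:exist}
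Condition \ref{cond} holds when $\NN$ is biresolving, and when $\NN$ satisfies {\upshape(EL1)--(EL3)}.
\end{fact}

\section{Saturatedness via weak pullbacks}\label{sec:3}
\emph{In this section, $\NN$ is a thick subcategory which is biresolving or satisfies {\upshape(EL1)--(EL3)}.} Our goal is the following.

\begin{theorem}\label{thm:sat}
The class $S$ is saturated.
\end{theorem}

We first state the lemma on squares and derive the theorem from it. Note that the object $P$ in the lemma is allowed to depend on $u$ and $v$.

\begin{lemma}\label{lem:key}
Suppose that $fu=sv$ in $\ol\CC$ with $s\in\ol S$. Then there is a commutative diagram
\[
\begin{tikzcd}
T \ar[rrd,bend left,"v"] \ar[rdd,bend right,"u"'] \ar[rd,dashed,"w"] & & \\
& P \rar[dashed,"f'"] \dar[dashed,"s'"'] & B \dar["s"] \\
& X \rar["f"'] & Y
\end{tikzcd}
\]
in $\ol\CC$ with $s'\in\ol S$. We say that $(s',f',w)$ \emph{refines} the square $fu=sv$.
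\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
We work in $\ol\CC$. Suppose that $sv=0$ with $s\in\ol S$, and apply Lemma \ref{lem:key} with $X=0$. Then $v$ factors through an object $P$ such that $P\to0$ is a composite of morphisms in $\LL\cup\RR$. By thickness, the source of a morphism in $\LL\cup\RR$ lies in $\NN$ if its target does. Hence $P\in\NN$ and $v=0$. Thus $\ol S$ consists of monomorphisms, and $\ol Q$ is faithful.

Now let $\ol Q(f)$ be invertible, with inverse $\ol Q(h)\ol Q(s)^{-1}$. By faithfulness, $f$ is monic and $fh=s\circ\id$. Refining this square, we get
\[
fs'=sf',\qquad f'w=\id,\qquad s'\in\ol S.
\]
Since $fs'$ is monic, so is the split epimorphism $f'$, which is therefore invertible. Hence $fs'=sf'\in\ol S$, and $f\in\ol S$ by Condition \ref{cond} (ii). We conclude by Fact \ref{fact:loc} (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Refinements can be pasted. If $(s_2',f_2,w_2)$ refines $fu=s_2(s_1v)$ and $(s_1',f_1,w_1)$ refines $f_2w_2=s_1v$, then $(s_2's_1',f_1,w_1)$ refines $fu=(s_2s_1)v$. So we may represent the square by morphisms $f,u,s,v$ of $\CC$ with $s\in\LL\cup\RR$.

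Given $T\xr{a}N\xr{b}Y$ with $N\in\NN$, we may replace $(X,f,u)$ by $(X\oplus N,[f\ b],\col{u}{a})$, which is isomorphic to it in $\ol\CC$. This adds $ba$ to $fu$, so we may assume that $fu=sv$ holds in $\CC$.

\emph{Case 1: $s\in\RR$.} Apply Lemma \ref{lem:wpb} (1).

\emph{Case 2: $s\in\LL$ and $\NN$ is biresolving.} Make the replacement once more, with $a=0$ and $b$ a deflation. Then $[f\ b]=[f\ \id_Y]\circ(\id_X\oplus b)$ is a composite of deflations, and Lemma \ref{lem:wpb} (2) applies.

\emph{Case 3: $s\in\LL$ and {\upshape(EL1)--(EL3)} hold.} By (EL1), a morphism $z\in[\NN]$ begins with a deflation onto an object of $\NN$. The corresponding inflation shows that
\begin{equation}\label{eq:kill}
z\ell=0\quad\text{for some }\ell\in\LL.
\end{equation}
Apply \eqref{eq:kill} to the composite of $f$ with the deflation from $Y$ to the cone of $s$. By \eqref{eq:hom}, we get $k\colon K\to X$ in $\LL$ and $g$ with $fk=sg$. The same step for $u$ and $k$ gives $t\colon T'\to T$ in $\LL$ and $e$ with $ut=ke$. Now $s(vt-ge)=f(ut-ke)=0$, so $vt-ge\in[\NN]$ by (EL3). After precomposing $t$ and $e$ with a morphism given by \eqref{eq:kill}, we have $vt=ge$ as well.

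The dual of Lemma \ref{lem:wpb} (1) gives a weak pushout $P$ of $t$ and $e$ with $j\in\LL$, and hence a commutative diagram in $\CC$:
\[
\begin{tikzcd}[column sep=large]
T' \rar["t"] \dar["e"'] & T \dar["w"'] \ar[rd,bend left=20,"{(u,v)}"] & \\
K \rar["j"] \ar[rr,bend right=25,"{(k,g)}"'] & P \rar[dashed,"{(s',f')}"] & X\oplus B.
\end{tikzcd}
\]
Since $s'j=k$, we have $\ol{s'}\in\ol S$ by Condition \ref{cond} (ii). Since $(fs'-sf')j=fk-sg=0$, the morphism $fs'-sf'$ factors through the cone of $j$, so it vanishes in $\ol\CC$. Thus $(s',f',w)$ is a refinement.
\end{proof}

\begin{remark}
A calculus of fractions with the 2-out-of-3 property need not be saturated. For finitely generated free abelian groups, the square matrices of determinant $\pm4^n$ $(n\geq0)$ form such a class. The map $2\colon\Z\to\Z$ is inverted by the localization but is not in the class. What fails here is the conclusion of Lemma \ref{lem:key}, for the square $2\cdot2=4\cdot1$.
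\end{remark}

\section{The Grothendieck monoid of the localization}\label{sec:4}

\subsection{The localization theorem}
Put $\M_\NN=\operatorname{Im}\M(\iota)=\{[N]\in\M(\CC)\mid N\in\NN\}$. The remaining step is the classical one for Grothendieck groups of Serre quotients, and agrees in substance with the proofs of \cite[Theorem 4.17, Lemma 4.18]{ES}.

\begin{theorem}\label{thm:main}
Under any of the assumptions {\upshape(a)}, {\upshape(b)}, {\upshape(c)} of Theorem \ref{thm:A}, the homomorphism $\M(Q)$ induces an isomorphism $\M(\CC)/\M_\NN\xr{\sim}\M(\CC/\NN)$.
\end{theorem}
\begin{proof}
By Fact \ref{fact:exist} and Theorem \ref{thm:sat}, we may assume (c). For $N\in\NN$, the morphism $0\to N$ lies in $\LL$, so $QN\cong0$. Hence $\M(Q)$ induces a homomorphism $\phi\colon\M(\CC)/\M_\NN\to\M(\CC/\NN)$.

Let $\chi(X)$ be the class of an object $X$ in $\M(\CC)/\M_\NN$. The function $\chi$ is additive on conflations of $\CC$ and vanishes on $\NN$. So it takes the same value at both ends of a morphism in $\LL\cup\RR$, and hence of a morphism in $S$. An isomorphism in $\CC/\NN$ has the form $Q(f)Q(s)^{-1}$ with $s\in S$, and then $f\in S$ by saturatedness. Therefore $\chi$ is constant on isomorphism classes of $\CC/\NN$.

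By Fact \ref{fact:loc} (3) and the uniqueness of cones, every conflation of $\CC/\NN$ is termwise isomorphic to the image of a conflation of $\CC$. Thus $\chi$ defines a homomorphism $\M(\CC/\NN)\to\M(\CC)/\M_\NN$. It is inverse to $\phi$, since both maps send the class of each object to the class of the same object.
\end{proof}

Recall that $\NN$ is a \emph{Serre subcategory} if the middle term of a conflation lies in $\NN$ exactly when both end terms do. The last assertion of Theorem \ref{thm:A} is \cite[Theorem C]{ES} again, and follows directly from the presentation of $\M(\CC)$.

\begin{proposition}\label{prop:serre}
For a Serre subcategory $\NN$, the map $\M(\iota)\colon\M(\NN)\to\M(\CC)$ is injective.
\end{proposition}
\begin{proof}
Adjoin to $\M(\NN)$ a new element $\infty$ with $x+\infty=\infty$ for all $x$. Send an object $X$ of $\CC$ to $[X]\in\M(\NN)$ if $X\in\NN$, and to $\infty$ otherwise. Since $\NN$ is Serre, this is additive on conflations. We obtain a homomorphism $\M(\CC)\to\M(\NN)\sqcup\{\infty\}$ whose composite with $\M(\iota)$ is the inclusion.
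\end{proof}

\subsection{Applications}
We check that the three cases listed in \cite[Theorem C]{ES} are covered.

\begin{example}\hfill
\begin{enumerate}
\item (Verdier quotients.) In a triangulated category, $0\to X$ is a deflation and $X\to0$ is an inflation for every $X$. So all thick subcategories satisfy (a).
\item (Stable categories.) In a Frobenius category, a conflation with two projective terms splits, so the projective objects form a thick subcategory. It satisfies (a) because there are enough projective-injective objects.
\item (Serre quotients.) A Serre subcategory $\NN$ of an abelian category satisfies (b). The image factorization gives (EL1). A complement as in (EL2) exists and is zero in $\ol\CC$, so it is a subobject of an object of $\NN$. Finally, (EL3) holds because inflations are monic and deflations are epic.
\end{enumerate}
\end{example}

We also recover \cite[Corollary 4.32]{ES}, which now applies under (EL1)--(EL3) alone.

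\begin{corollary}
Under any of the assumptions {\upshape(a)}, {\upshape(b)}, {\upshape(c)}, the sequence of Grothendieck groups $\K_0(\NN)\to\K_0(\CC)\to\K_0(\CC/\NN)\to0$ is exact.
\end{corollary}
\begin{proof}
The group $\K_0$ is the group completion of $\M$. Group completion is a left adjoint, so it preserves the coequalizer in Theorem \ref{thm:A}.
\end{proof}

\end{document}
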